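# Stable curves whose nodes attract no Weierstrass points

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In [10] Eisenbud and Harris studied limits of Weierstrass points on curves of compact type, and asked what happens on the other stable curves. In [11] Esteves expressed the limit Weierstrass divisor of a regular smoothing through its limit linear systems. He found necessary conditions for this divisor to miss the nodes, and ended with the problem of characterizing the curves for which it does [11, Case 12].

We give such a characterization for stable curves over $\mathbf C$. Say that a smoothing has *type* $\ell=(\ell_e)$ if its local equations at the nodes are $zw=\tau^{n_e}$ with $(n_e)$ proportional to $\ell$. Let $X$ be any stable curve of genus $g$. We prove that all smoothings of $X$ of type $\ell$ keep the Weierstrass points away from the nodes in exactly three cases (Theorem 12):

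1. $X$ is of compact type, and no node satisfies a certain explicit Weierstrass condition.
2. $g$ is odd, $\ell$ is constant, and $X$ is a ring of $g-1$ elliptic curves, on none of which the two nodes differ by torsion of order at most $(g-1)/2$.
3. $\ell$ is constant and $X$ is the union of four general lines in the plane.

We also treat regular smoothings alone. For a curve that is general for its dual graph, and a general smoothing, we compute the weight of every node and list the graphs for which all these weights vanish (Theorem 10). For an arbitrary stable curve whose graph has first Betti number $b$, a general regular smoothing sends at least $(g-1)^2(b-17\sqrt b)$ Weierstrass points to the nodes (Theorem 13). Special curves can give further examples when only regular smoothings are allowed (Case 15). We do not list those, but Theorem 13 bounds their Betti number independently of the genus.

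Limit Weierstrass points on curves with two components were studied by Coppens and Gatto [7] and by Esteves and Medeiros [12]. Esteves and Salehyan [13] treated general curves whose components all meet each other. The closest earlier work for arbitrary graphs is by Amini, Esteves and Garcez [2], who describe the limit canonical systems when the branches of the nodes are in general position, using residues and submodular functions. Amini, Gierczak and Richman [3] count the limit points over each component of the tropical Weierstrass locus and show that every cycle meets that locus, possibly at a vertex. For limits of a single Weierstrass point along unrestricted smoothings, see [6] and [14].

We expand the Wronskian in plumbing parameters (cf. [15]) and read the weights from its slopes, as in [1]. Its leading terms are indexed by flows of least cost on the dual graph, whose sources are the break divisors of [4], shifted by the genera of the components.

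## 2. Flows

**Set-up:** Let $\Gamma$ be the dual graph of a stable curve of genus $g\ge2$, with vertex set $V$, genera $g_v$, and $\delta\le 3g-3$ edges. Give each edge $e$ a positive integer length $\ell_e$. For $A\subseteq V$, let $g(A)$ be the sum of the $g_v$ for $v\in A$, plus the first Betti number of the subgraph induced on $A$. Comparing cycle spaces gives
$$g(A\cup A')+g(A\cap A')\ge g(A)+g(A').\tag{0.1}$$

A *flow* $k$ assigns an integer $k(h)$ to each oriented edge $h$, with $k(\bar h)=-k(h)$ for the opposite orientation $\bar h$. Let $\partial k(A)$ be the net amount leaving $A$. The *cost* of $k$ is $\sum_e\ell_e\,c(k_e)$, where
$$c(n):=|n|(|n|+1)/2.$$

**Definition:** Fix a vertex $x$, the *root*. A flow is *admissible* if $\partial k(A)\ge g(A)$ for every set of vertices $A$ not containing $x$. Let $\Phi(x)$ be the least cost of an admissible flow. The flows attaining it are *optimal*. We also allow $x$ to be an interior point of an edge, by making it a vertex of genus $0$.

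**Lemma 1.** *Fix a root $x$.*

1. *If $c$ is extended linearly between consecutive integers, no real admissible flow costs less than $\Phi(x)$.*
2. *Two optimal flows differ by at most $1$ on each edge.*
3. *An optimal flow carries nothing out of $x$ and at most $g$ along any edge. It satisfies $\partial k(A)=g(A)$ for each connected component $A$ of $\Gamma-x$.*

**Proof.** By (0.1), the theorem of Edmonds and Giles [9] applies. It says that the real admissible flows with prescribed integer upper and lower bounds on each edge form a polytope with integer vertices. The cost is affine when these bounds are consecutive integers, and item 1 follows. If two optimal flows differed by $2$ or more on some edge, their average would be cheaper. This proves item 2.

Let $k$ be optimal. The oriented edges with $k(h)>0$ contain no directed cycle, since a cycle could be subtracted. As $\partial k(v)\ge0$ for $v\ne x$, each of these edges starts a directed path ending at $x$. So none leaves $x$.

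Call $A$ tight if $\partial k(A)=g(A)$. By (0.1), a union of tight sets is tight. If $v\neq x$ were in no tight set, then $\partial k(v)>0$, and subtracting a directed path from $v$ to $x$ would give a cheaper admissible flow. So the set of all vertices other than $x$ is tight, and hence so is each of its components. Finally, $k$ is a sum of at most $g$ paths to $x$. $\square$

**Definition:** If $e$ has distinct ends and $v$ is one of them, let $I_e(v)$ be the largest amount entering $v$ through $e$ in an optimal flow with root $v$. For a loop put $I_e(v):=0$. If $e$ has ends $u,v$, put
$$\nu_e:=g-1-I_e(u)-I_e(v)$$
when $e$ is non-separating, and $\nu_e:=0$ when $e$ is separating.

Identify $e$ with $[0,\ell_e]$, with $u$ at $0$. For a root $x$ inside $e$, let $j$ and $j'$ denote the amounts that reach $x$ from $u$ and from $v$. Admissibility does not depend on the position of $x$. It refers to the genus function $g'$ of the graph $\Gamma-e$, and Lemma 1 gives $j+j'=g'(V)$ for optimal flows.

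The cost of a flow is affine in $x$, with slope $c(j)-c(j')$, and only finitely many flows are ever optimal. So $\Phi$ extends to a concave, piecewise affine function on $[0,\ell_e]$.

**Proposition 2.** *The slope of $\Phi$ at $0$ exceeds its slope at $\ell_e$ by $g\nu_e$. If $u\ne v$, the optimal flows for $x$ near $u$ correspond to the optimal flows with root $u$ that carry $I_e(u)$ through $e$.*

**Proof.** Suppose $u\neq v$. An admissible flow for $x$ gives one for $u$, carrying $j'$ along all of $e$. Conversely, extend an optimal flow for $u$ by putting $j:=g'(V)-j'$. If $u\in A$, then Lemma 1 and (0.1) give
$$\partial k(A)=\partial k(A\setminus u)+g'(V)-g'(V\setminus u)\ge g'(A).$$
So the extension is admissible. Thus, for $x$ near $u$, the optimal flows are those optimal for $u$ that minimize $c(j)-c(j')$, that is, that maximize $j'$.

If $e$ is separating, then $j$ and $j'$ are fixed by Lemma 1, so $\Phi$ is affine. Otherwise $j+j'=g-1$, and the slope is $g(g-1-2j')/2$. We have $j'=I_e(u)$ near $0$ and $j=I_e(v)$ near $\ell_e$. This also holds for a loop, because admissibility then involves $j$ and $j'$ only through their sum. The formula follows. $\square$

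A *block* is a maximal connected subgraph with at least two edges, no loops and no cut vertex. Each non-separating edge other than a loop lies in exactly one block.

**Proposition 3.** *If a block $B$ has $m$ edges and first Betti number $b$, then*
$$b(g-1)-m\le\sum_{e\in B}\nu_e\le bg-1.$$

**Proof.** Deleting the edges of $B$ leaves one connected component of $\Gamma$ for each of the $n=m-b+1$ vertices $v$ of $B$. Let $H_v$ be its genus and $A_v$ the set of vertices outside it. Let $d_v$ be the valence of $v$ in $B$. Then $\sum H_v=g-b$. Moreover, $A_v$ is a component of $\Gamma-v$, of genus $g-H_v-d_v+1$.

In an optimal flow with root $v$, the amounts entering through the edges of $B$ add up to $g(A_v)$. Choose a flow that attains $I_e(v)$ on one of these edges. By Lemma 1 it falls short by at most $1$ on each of the others. Hence
$$g-H_v-d_v+1\le\sum_{e\in B,\ e\ni v}I_e(v)\le g-H_v.\tag{3.1}$$
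Summed over $v$, the right side is $(n-1)g+b$, and the left side is smaller by $2m-n$. Subtracting from $m(g-1)$ gives the result. $\square$

**Definition:** We call $\Gamma$ a *necklace* if it consists of a cycle with $g-1\ge2$ vertices, each of which either has genus $1$ and valence $2$, or has genus $0$ and is joined by one further edge to a leaf of genus $1$.

**Proposition 4.** *All the $\nu_e$ vanish if and only if one of the following holds:*

1. *$\Gamma$ is a tree;*
2. *$g$ is odd, and $\Gamma$ is a necklace whose cycle has edges of equal length;*
3. *$g=3$, and $\Gamma$ is the complete graph $K_4$ with edges of equal length.*

**Proof.** Trees are clear, and a loop has $\nu_e=g-1>0$. So suppose that all $\nu_e$ vanish and that $\Gamma$ has a block $B$. Keep the above notation. Stability gives $2H_v-2+d_v>0$. Since $d_v\ge 2$, we get $H_v+d_v\ge3$. Summing over $v$ and using Proposition 3,
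$$b(g-1)\le m\le g+2b-3.\tag{4.1}$$
Hence $(b-1)(g-3)\le0$.

Suppose $b=1$. Then $m=g-1$ and every $H_v$ is $1$. Any other block would have Betti number $1$ and a vertex with $H=g-1\ge2$, contradicting the same conclusion for that block. By stability, $\Gamma$ is a necklace.

Number the vertices $v_i$ of the cycle modulo $g-1$, and let $e_i$, of length $\ell_i$, join $v_i$ to $v_{i+1}$. In an optimal flow with root $v_i$, every other vertex of the cycle feeds one unit into the cycle. So the flow is determined by the amounts entering through $e_{i-1}$ and $e_i$, whose sum is $g-2$.

The lower bound of Proposition 3 is attained, so equality holds on the right of (3.1). Together with $\nu_{e_i}=0$, this shows that $p:=I_{e_{i-1}}(v_i)$ and $q:=I_{e_i}(v_i)$ do not depend on $i$, and that $p+q=g-1$. The flows with amounts $(p,q-1)$ and $(p-1,q)$ are both optimal. Equating their costs, with $y=i-p$, we get
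$$\sum_{a=1}^p a\,\ell_{y+a-1}=\sum_{a=1}^q a\,\ell_{y-a}.\tag{4.2}$$
Summing over $y$ gives $p=q$, so $g$ is odd. Subtracting (4.2) for $y$ from (4.2) for $y+1$ gives
$$2p\,\ell_{y+p}=\ell_y+\sum_{|a|<p}\ell_{y+a}.$$
Thus each length is an average, with positive weights, of all the others, and the lengths are equal.

Conversely, suppose that $g=2p+1$ and the lengths on the cycle are equal. By convexity and symmetry, the optimal flows with root $v_i$ have amounts $(p,p-1)$ and $(p-1,p)$. So all $\nu_e$ vanish.

Suppose $b\ge2$, so that $g\le3$. If $g=2$, then $\Gamma$ has two vertices of genus $0$ joined by three edges, and $\nu_e=1$. So $g=3$. Equality holds in (4.1), whence $H_v+d_v=3$ and $g(A_v)=1$. Thus the $\nu_e$ in $B$ vanish if and only if every $I_e(v)$ in $B$ is $1$. There are three possibilities for $B$: a triangle with one side doubled, a square with two opposite sides doubled, and $K_4$.

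In the first two, let $e$ be one of the doubled edges, with ends $u,v$. Let $f,f'$ be the third edges at $u,v$. With root $u$, the single unit of flow can arrive along $f$ instead of along $f'$ and $e$. So $I_e(u)=1$ forces $\ell_{f'}<\ell_f$. Likewise $I_e(v)=1$ forces $\ell_f<\ell_{f'}$, a contradiction.

In $K_4$ the unit may start at any vertex other than the root. So $I_e(v)=1$ if and only if $e$ is a shortest edge at $v$. This holds for all $e$ and $v$ exactly when the lengths are equal. $\square$

For a non-separating edge $e$, let $\theta$ be the real $1$-cycle of least Euclidean norm with coefficient $1$ on $e$. Put $\rho_e:=\|\theta\|^{-2}$. The $\rho_e$ are the non-zero diagonal entries of the orthogonal projection onto the cycle space. So their sum is the first Betti number of $\Gamma$.

**Proposition 5.** *Let all lengths be $1$ and let $e$ be non-separating. Put $Y_e:=\max\{0,(g-1)\sqrt{\rho_e}-\sqrt\delta\}$. Then, for $0<x<1$,*
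$$\Phi(x)-(1-x)\Phi(0)-x\Phi(1)\ge\tfrac12x(1-x)Y_e^2-\delta/8.$$

**Proof.** Put $Q(y):=(y^2+|y|)/2$. Then $c=Q$ on the integers, and $c\le Q+1/8$ everywhere. Let $k$ be optimal for $x$, orient $\theta$ from $u$ to $v$ along $e$, and let $\lambda\ge0$.

Adding a cycle preserves admissibility. So, by Lemma 1 and continuity, $\Phi(0)$ is at most the cost of $k+x\lambda\theta$ at $0$, and $\Phi(1)$ is at most the cost of $k-(1-x)\lambda\theta$ at $1$. On an edge $f\ne e$, with $y=\lambda\theta_f$, we have
$$(1-x)Q(k_f+xy)+xQ(k_f-(1-x)y)\le Q(k_f)+x(1-x)(y^2/2+|y|).$$
On $e$, since $j+j'=g-1$, we have
$$(1-x)Q(j'-x\lambda)+xQ(j-(1-x)\lambda)\le(1-x)Q(j')+xQ(j)+x(1-x)\bigl(\lambda^2/2+\lambda-\lambda(g-1)\bigr).$$
Add these inequalities and use $\sum|\theta_f|\le\sqrt{\delta/\rho_e}$. We get
$$(1-x)\Phi(0)+x\Phi(1)\le\Phi(x)+\frac\delta8+x(1-x)\Bigl(\frac{\lambda^2}{2\rho_e}+\lambda\sqrt{\delta/\rho_e}-\lambda(g-1)\Bigr).$$
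Now take $\lambda=Y_e\sqrt{\rho_e}$. $\square$

## 3. The Wronskian at a node

**Set-up:** Let $X$ be a stable curve with dual graph $\Gamma$, and let $C_v$ be the components of its normalization. An oriented edge $h$ leaving $v$ corresponds to a branch $P_h\in C_v$ of a node. Choose a local coordinate $z_h$ there.

Let $s_v$ be the parameters of a deformation of $(C_v,P_h,z_h)$ over a polydisc, whose Kodaira–Spencer map is onto $H^1(C_v,T_{C_v}(-(2g+2)\sum P_h))$. Put $s:=(s_v)$. Plumbing by $z_hz_{\bar h}=t_e$, where $e=\{h,\bar h\}$, gives a versal deformation of $X$ with parameters $(s,t)$ [5, Ch. XI].

Write the expansion of a differential at $P_h$ as $\sum_n a_{h,n}z_h^n\,dz_h/z_h$. Sections of the relative dualizing sheaf satisfy
$$a_{\bar h,-n}+t_e^n\,a_{h,n}=0\qquad(n\ge0).\tag{0.2}$$

Fix a node $e$ with ends $u,v$. Let $h_0,\bar h_0$ be its branches, with coordinates $z,w$. Near $e$, write a basis of sections as $\omega_i=f_i\,dz/z$, and put
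$$F:=\det\bigl((z\partial_z-w\partial_w)^{n-1}f_i\bigr)_{1\le n,i\le g}.$$
Then $F$ cuts out the Weierstrass divisor on the smooth fibres near $e$.

We view $F$ as a power series in $z$, $w$ and the $t_f$ for $f\ne e$, with coefficients holomorphic in $s$. These variables correspond to the edges of $\Gamma$ subdivided at a point $x$ of $e$. Give them the *$x$-degrees* $x$, $\ell_e-x$ and $\ell_f$. The cost of a flow $k$ is then the $x$-degree of
$$t^{c(k)}:=z^{c(j)}w^{c(j')}\prod_{f\ne e}t_f^{c(k_f)}.$$

**Definition:** Let $k$ be optimal for a root inside $e$. For the two branches of $e$ we write $k(h_0):=j$ and $k(\bar h_0):=j'$. Let $U_k$ be the space of collections of meromorphic differentials on the curves $C_v(s)$ such that:

- they are regular away from the branches, and at the branches of $e$;
- at any other branch $P_h$ they have a pole of order at most $1+\max\{0,-k(h)\}$;
- they have opposite residues at the two branches of each node.

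Its dimension is $g'(V)+\sum_{f\ne e}|k_f|$. This is also the number of the functionals $a_{h,n}$ with $1\le n\le k(h)$. Let $D_k(s)$ be their determinant on $U_k$, which is defined up to a unit.

**Proposition 6.** *Let $0<x<\ell_e$. Every monomial of $F$ has $x$-degree at least $\Phi(x)$. The part of $x$-degree $\Phi(x)$ is*
$$\sum_{k\text{ optimal}}\epsilon_k(s)D_k(s)\,t^{c(k)},$$
*where the $\epsilon_k$ are units and the monomials are distinct.*

**Proof.** Put $a_n:=a_{h_0,n}$ for $n\ge0$, and $a_{-n}:=-a_{\bar h_0,n}$ for $n>0$. A section is $(a_0+\sum_{n>0}a_nz^n+\sum_{n>0}a_{-n}w^n)\,dz/z$ near $e$. By the Cauchy–Binet formula,
$$F=\sum_S\Delta(S)\,\det\bigl(a_n(\omega_i)\bigr)_{n\in S}\;z^{\Sigma S^+}w^{\Sigma S^-}.$$
Here $S$ runs over the sets of $g$ integers, and $\Delta(S)\ne0$ is the Vandermonde determinant. The sets $S^\pm$ consist of the positive elements of $\pm S$, and $\Sigma$ denotes the sum of the elements.

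Choose $M\ge g$ so large that the $(M+1)$-th powers of the variables have $x$-degree greater than $\Phi(x)$. We may work modulo these powers. Let $U$ be the space of collections of differentials with poles of order at most $M+1$ at the branches, no other poles, and opposite residues. It has dimension $g+2M\delta$.

Modulo the $(M+1)$-th powers of the plumbing parameters, (0.2) shows that the $\omega_i$ lie in $U$. They satisfy the $2M\delta$ equations (0.2) with $1\le n\le M$. At $(s,t)=0$ these equations are independent, and the $\omega_i$ form a basis of their solutions. So, up to a unit independent of $S$, the determinant $\det(a_n(\omega_i))_{n\in S}$ equals the determinant on $U$ whose rows are these equations and the $a_n$ for $n\in S$.

Expand it by linearity in each row (0.2). A term is given by sets $J_h\subseteq\{1,\dots,M\}$: we take the row $a_{h,n}$ if $n\in J_h$, and $a_{\bar h,-n}$ otherwise. Let $D(J,S)$ be the determinant of the resulting rows, a function of $s$. Since $t_e=zw$, we get, up to a unit,
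$$F\equiv\sum_{J,S}\pm\Delta(S)\,D(J,S)\;z^{\Sigma S^+}w^{\Sigma S^-}\prod_{f=\{h,\bar h\}}t_f^{\Sigma J_h+\Sigma J_{\bar h}}.\tag{6.1}$$

Suppose that $D(J,S)$ is not identically zero. Define a flow by $k(h):=|J_h|-|J_{\bar h}|$ away from $e$, and
$$j:=|S^+|+|J_{h_0}|-|J_{\bar h_0}|,\qquad j':=|S^-|+|J_{\bar h_0}|-|J_{h_0}|.$$
No row is repeated, so $S^+\cap J_{h_0}$ and $S^-\cap J_{\bar h_0}$ are empty. A set of $n$ positive integers has sum at least $c(n)$. Hence the monomial of this term is divisible by $t^{c(k)}$.

We claim that $k$ is admissible. Given $A\subseteq V$, consider the elements of $U$ that vanish on the components outside $A$, have no residue at $e$, and are killed by the rows $a_{\bar h,-n}$ with $n\notin J_h$. They form a space of dimension
$$g'(A)+\sum_{\bar h\text{ at }A}|J_h|.$$
The only rows that can be non-zero on it are those coming from $J_h$ or $S^\pm$ at branches on $A$. Their number must be at least this dimension. That is the inequality $\partial k(A)\ge g'(A)$.

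So the term has $x$-degree at least $\Phi(x)$. If equality holds, then $k$ is optimal and the monomial is $t^{c(k)}$. Away from $e$, this forces $J_h=\{1,\dots,k(h)\}$, which is empty if $k(h)\le0$. Since $j,j'\ge0$, it also forces $J_{h_0}=J_{\bar h_0}=\emptyset$, $S^+=\{1,\dots,j\}$ and $S^-=\{1,\dots,j'\}$. As $|S|=g$, we have $0\in S$ exactly when $e$ is non-separating.

For this choice, the rows $a_{\bar h,-n}$ with $n\notin J_h$, together with $a_0$ if present, are independent and have common kernel $U_k$. So $D(J,S)$ is a unit times $D_k$. Finally, two optimal flows with the same monomial agree up to sign on each edge, so they are equal by item 2 of Lemma 1. $\square$

We now bound the vanishing of $D_k$. Let $U_v$ be the space of differentials on $C_v(s)$ with the poles allowed in $U_k$. Let $R_v$ be the space of vectors with sum zero, indexed by the branches on $C_v$ of the nodes other than $e$. The residue map $\operatorname{res}_v\colon U_v\to R_v$ is onto.

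Let $L_v$ be the linear map on $U_v$ given by the rows of $D_k$ at $v$. The number of these rows is $\dim\ker(\operatorname{res}_v)+\beta_v$, where $\beta_v:=\partial k(v)-g_v\ge0$.

**Lemma 7.** *Let $\Lambda\subseteq R_v$ be any subspace of dimension $\beta_v$. The determinant of $L_v$ on $\operatorname{res}_v^{-1}(\Lambda)$ has multiplicity at most $g_v-1+\operatorname{val}(v)$ at $s_v=0$.*

**Proof.** Let $N$ be $\operatorname{res}_v^{-1}(\Lambda)$ at $s_v=0$. Let $\kappa$ be the dimension of the kernel of $L_v$ on $N$. The elements of this kernel without residues form a subspace of codimension at most $\beta_v$. They are sections of
$$\omega_{C_v}\Bigl(\sum_{k(h)<0}(1-k(h))P_h-\sum_{k(h)>0}k(h)P_h\Bigr),$$
whose degree is at most $g_v-2+\operatorname{val}(v)-\beta_v$. Since $\beta_v\le\operatorname{val}(v)-1$, we get $\kappa\le g_v-1+\operatorname{val}(v)$. It is enough to find a direction in which the determinant vanishes to order $\kappa$.

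Let $\mathcal P$ be the space of collections of formal Laurent differentials at the branches on $C_v$, with the allowed poles and with residues in $\Lambda$. Let $\lambda$ be a non-zero combination of the rows of $L_v$ that vanishes on $N$. It is a non-zero continuous functional on $\mathcal P$.

The global differentials regular away from the branches meet $\mathcal P$ in $N$. So $\lambda$ extends to a functional on all Laurent collections that kills these global differentials. The extension is continuous, because $\mathcal P$ is open. By Serre duality it is $\eta\mapsto\sum_h\operatorname{Res}_{P_h}(f\eta)$, for a meromorphic function $f$ regular away from the branches. Since the residues of any element of $\mathcal P$ sum to zero, $f$ is not constant. Choosing $f$ linearly in $\lambda$, we obtain a space of differentials $df$ of dimension $\kappa$.

Consider the Schiffer variation at a point $y$ other than the branches. It reglues a disc with coordinate $\zeta$ by $\zeta\mapsto\zeta+\varepsilon/\zeta$. Outside the disc, an element $\eta=\eta(\zeta)d\zeta$ of $N$ deforms to first order as $\eta+\varepsilon\eta'$. Here $\eta'$ lies in $\mathcal P$ at the branches, and its only other principal part is $\pm\eta(y)\,d\zeta/\zeta^2$ at $y$. The residue theorem gives
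$$\lambda(\eta')=\pm\eta(y)f'(y).$$
This is the pairing that the derivative of $L_v$ induces between its kernel and the dual of its cokernel.

At $\kappa$ general points, evaluation is an isomorphism both on the kernel and on the space of the $df$. So the sum of the corresponding $\kappa$ pairings is perfect. The sum of these variations is a tangent direction for $s_v$, by our choice of parameters. In that direction the determinant has order $\kappa$. $\square$

**Proposition 8.** *The multiplicity of $D_k$ at $s=0$ is at most $4(g-1)$. In particular, $D_k$ is not identically zero.*

**Proof.** Trivialize each $U_v$ over the parameter space, compatibly with $\operatorname{res}_v$. Then $U_k$ is a fixed space, the preimage of $H:=H_1(\Gamma-e,\mathbf C)\subseteq\bigoplus R_v$. Only the maps $L_v$ depend on $s$.

We have $\sum\beta_v=\dim H$. Admissibility for $V\setminus A$ says that $\sum_{v\notin A}\beta_v$ is at least the dimension of the kernel of $H\to\bigoplus_{v\in A}R_v$. So $\sum_{v\in A}\beta_v$ is at most the rank of this map.

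Rado's theorem [16] says that a finite family of subspaces has independent representatives if any $n$ of them span a space of dimension at least $n$. So we can choose $\beta_v$ functionals on each $R_v$ that together form a basis of $H^*$. Adjoin to them a projection of $U_v$ onto $\ker(\operatorname{res}_v)$. We get constant maps $B_v$, of the same size as the $L_v$, whose joint determinant on $U_k$ is non-zero.

We replace the $B_v$, one at a time, by $L_v(\tau\sigma_v)$ for suitable vectors $\sigma_v$. Suppose that just before the step at $v$ the determinant has finite order $\mu$ in $\tau$. Over $\mathbf C\{\tau\}$, the common kernel of the rows at the other vertices injects into $U_v$, and its image contains $\ker(\operatorname{res}_v)$. So the saturation of the image is $\operatorname{res}_v^{-1}(\Lambda(\tau))$, for a subbundle $\Lambda(\tau)$ of $R_v$ of rank $\beta_v$.

For any choice of rows at $v$, the whole determinant is therefore their determinant on $\operatorname{res}_v^{-1}(\Lambda(\tau))$, times a factor that does not depend on them. This factor has order at most $\mu$. By Lemma 7, applied to $\Lambda(0)$, the determinant of $L_v(s_v)$ on $\operatorname{res}_v^{-1}(\Lambda(\tau))$ has multiplicity at most $g_v-1+\operatorname{val}(v)$ at $(s_v,\tau)=0$. So, for general $\sigma_v$, the replacement raises the order by at most this number.

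At the end, the order is at most
$$\sum_v(g_v-1+\operatorname{val}(v))=g-1+\delta\le4(g-1).\qquad\square$$

## 4. Limit Weierstrass points

**Set-up:** A *smoothing* of $X$ is a family of stable curves over a disc, with special fibre $X$ and all other fibres smooth. Near $0$ it is induced by an arc $(s(\tau),t(\tau))$. Its *thickness* is the vector of the orders of the $t_e(\tau)$. It is *regular* if these orders are all $1$, and of *type* $\ell$ if its thickness is proportional to $\ell$.

A property holds for a *general* smoothing of given thickness if it holds whenever a certain finite jet of the arc avoids a proper Zariski closed set. Let $\operatorname{wt}(e)$ denote the weight of the node $e$ in the limit Weierstrass divisor.

Along a smoothing of thickness $\ell$, write $F=\sum_{n\in\mathbf Z}F_n(\tau)z^n$, and put
$$\varphi(x):=\min_n(\operatorname{ord}F_n+nx)\qquad(0\le x\le\ell_e).$$
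The Weierstrass points tending to $e$ are the zeros of $F$ with $0<\operatorname{ord}z<\ell_e$. By the Newton polygon, $\operatorname{wt}(e)$ is the slope of the concave function $\varphi$ at $0$ minus its slope at $\ell_e$.

**Lemma 9.** *Let $\mu$ bound the multiplicities of the $D_k$ at $s=0$. For a general smoothing of thickness $\ell$ we have $\Phi\le\varphi\le\Phi+\mu$.*

**Proof.** The first inequality follows from Proposition 6. Let $k$ be optimal for $x$, and let $\mu_k$ be the multiplicity of $D_k$. The term $\epsilon_kD_kt^{c(k)}$ contributes to the coefficient of a monomial $\tau^az^n$ with $a+nx=\Phi(x)+\mu_k$. That coefficient is a polynomial in a finite jet of the arc.

On the arcs $s=\tau\sigma$, $t_f=\gamma_f\tau^{\ell_f}$, distinct monomials of $F$ give distinct monomials in $z$ and the $\gamma_f$. So this polynomial is not zero. There are finitely many $k$, and the second inequality follows. $\square$

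The condition $D_k(0)\ne0$ is Zariski open in the irreducible moduli space of the pointed components with jets of coordinates. It is non-empty by Proposition 8. Only finitely many $k$ occur as $e$ and $\ell$ vary. So, if $X$ is general for its dual graph, we can choose the coordinates so that $\mu=0$.

**Theorem 10.** *Let $X$ be general among the stable curves with dual graph $\Gamma$. For a general smoothing of thickness $\ell$:*

1. *every node has weight $\operatorname{wt}(e)=g\nu_e$;*
2. *if $\Gamma$ has first Betti number $b\ge1$ and $m$ non-separating edges, the total weight of the nodes lies between $g(b(g-1)-m)$ and $g(bg-1)$;*
3. *the limit Weierstrass divisor contains no node if and only if $(\Gamma,\ell)$ is listed in Proposition 4.*

*In particular, a general regular smoothing keeps the Weierstrass points away from the nodes if and only if $\Gamma$ is a tree, a necklace of odd genus, or $K_4$ with $g=3$.*

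**Proof.** Lemma 9 gives $\varphi=\Phi$. Apply Propositions 2, 3 and 4. For item 2, note that a loop satisfies the bounds of Proposition 3 with $b=m=1$. $\square$

From now on $X$ is an arbitrary stable curve. If $\nu_e=0$, then $\Phi$ is affine on $e$. The optimal flows are then the same for all roots inside $e$, and they share the same $j$ and $j'$.

**Proposition 11.** *We have $\operatorname{wt}(e)=0$ for every smoothing of type $\ell$ if and only if $\nu_e=0$ and exactly one of the optimal flows with root inside $e$ has $D_k(0)\ne0$.*

**Proof.** Substitute
$$z=\xi^{\ell_e},\qquad w=\chi^{\ell_e},\qquad t_f=\gamma_f(\xi\chi)^{\ell_f}\quad(f\ne e),$$
with $\gamma$ in the torus $(\mathbf C^*)^{\delta-1}$. The exponents of $\xi$ and $\chi$ in a monomial are its $x$-degrees at $x=\ell_e$ and $x=0$. By Proposition 6,
$$F=\xi^{\Phi(\ell_e)}\chi^{\Phi(0)}G(s,\gamma,\xi,\chi),$$
with $G$ holomorphic near the locus $s=\xi=\chi=0$. By Proposition 8, applied to flows that are optimal near the two ends of $e$, neither $\xi$ nor $\chi$ divides $G$.

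We claim that some smoothing of type $\ell$ has $\operatorname{wt}(e)>0$ if and only if $G(0,\gamma,0,0)=0$ for some $\gamma$.

Given such a smoothing, after a base change there is a section of Weierstrass points tending to $e$, and it lifts to the new variables. The $\gamma_f$ are units along it, because the type is $\ell$. Letting $\tau$ tend to $0$ gives the required zero of $G$.

Conversely, through such a zero there is a germ of curve in $G=0$ that is not contained in $\xi\chi=0$. It gives a smoothing of type $\ell$ with a Weierstrass point tending to $e$. The claim is proved.

Now $G(0,\gamma,0,0)$ collects the terms whose $x$-degree equals $\Phi(x)$ at both ends of $e$. If $\nu_e>0$ there are none, since each degree is an affine function bounded below by $\Phi$. If $\nu_e=0$, they are the terms in Proposition 6, and they give distinct monomials in $\gamma$. A polynomial has no zero on the torus if and only if it has exactly one non-zero term. $\square$

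If $X$ is of compact type and $P\in C_v$ is a branch of a node, let $g_P$ be the genus of the part of $X$ attached to $C_v$ at $P$.

**Theorem 12.** *Let $X$ be a stable curve of genus $g\ge2$, and fix $\ell$. No smoothing of $X$ of type $\ell$ has a node in its limit Weierstrass divisor if and only if one of the following holds.*

1. *$X$ is of compact type, and for each branch $P\in C_v$ there is no non-zero meromorphic differential on $C_v$ without residues that vanishes to order at least $g-g_P$ at $P$, has poles of order at most $g_{P'}+1$ at the other branches $P'$, and is regular elsewhere.*
2. *$g$ is odd, $\ell$ is constant, and $X$ is a ring of $g-1$ smooth curves of genus $1$. On each of them the two branches $P,P'$ satisfy $iP\not\sim iP'$ for $1\le i\le(g-1)/2$.*
3. *$\ell$ is constant, and $X$ is the union of four lines in the plane, no three concurrent.*

**Proof.** By Proposition 11, we need only examine the graphs of Proposition 4. We have $D_k(0)\neq0$ if and only if the linear system defining $D_k$ has no non-zero solution on $X$. When $\Gamma-e$ is a forest, all residues vanish, and this system splits into one system for each component.

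Suppose that $\Gamma$ is a tree. For a root inside an edge the optimal flow is unique. On $C_v$, let $P$ be the branch pointing to the root. The flow brings in $g_{P'}$ at each other branch $P'$ and takes out $g-g_P$ at $P$. So the system on $C_v$ is the one in item 1. Every branch points to some root, and item 1 follows.

Suppose that $\Gamma$ is a necklace with $g=2p+1$ and equal lengths on its cycle. For a root inside an edge of the cycle, the optimal flow is unique and has $j=j'=p$. Each vertex of the cycle receives $i-1$ along the cycle and sends on $i$, for some $1\le i\le p$. Each value of $i$ occurs at each vertex as the edge varies.

On a component of genus $1$ in the cycle, the system asks for a differential with a pole of order at most $i$ at one branch and a zero of order at least $i$ at the other. A non-zero one exists if and only if $iP\sim iP'$. This gives item 2 when the necklace has no leaves.

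We now exclude necklaces with leaves. We may assume that the edges of the cycle satisfy the condition of Proposition 11. Let $e$ join a vertex $v$ of the cycle to a leaf. By Proposition 2 there are two optimal flows with root inside $e$. They bring $(p,p-1)$ and $(p-1,p)$ into $v$ along the cycle.

For either flow, a solution has poles of total order at most $2p+1$ on the rational curve $C_v$, and a zero of order at least $2p$. So it vanishes on $C_v$, and hence has no residues anywhere. It vanishes on the leaf at $e$, because a non-zero regular differential in genus $1$ has no zeros. On the remaining components, the system is one that also arises from an edge of the cycle at $v$, by Proposition 2. So the solution is zero. Thus both flows have $D_k(0)\ne0$, and $e$ fails the condition of Proposition 11.

Finally, let $\Gamma=K_4$ with $g=3$ and equal lengths, so that $X$ is the union of four lines. For a root inside $e$, the only optimal flow has $j=j'=1$ and is zero elsewhere. On each of the two lines through $e$, a solution has at most two simple poles and has a zero, so it vanishes. On the other two lines it then has at most one simple pole, so it vanishes there too. Hence $D_k(0)\ne0$. $\square$

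**Theorem 13.** *Let $X$ be any stable curve of genus $g\ge2$ whose dual graph has first Betti number $b$. For a general regular smoothing,*
$$\sum_e\operatorname{wt}(e)\ge(g-1)^2\,(b-17\sqrt b).$$
*In particular, if no regular smoothing of $X$ has a node in its limit Weierstrass divisor, then $b\le289$.*

**Proof.** Put $\mu:=4(g-1)+\delta/8$, so that $\mu\le35(g-1)/8$. Let $e$ be non-separating. Propositions 5 and 8 and Lemma 9 give
$$\varphi(x)-(1-x)\varphi(0)-x\varphi(1)\ge\tfrac12x(1-x)Y_e^2-\mu.$$
Apply this at $x$ and at $1-x$. Since $\varphi$ is concave,
$$\operatorname{wt}(e)\ge(1-x)Y_e^2-2\mu/x\qquad(0<x<1).$$
If $Y_e>\sqrt{2\mu}$, take $x=\sqrt{2\mu}/Y_e$. We get $\operatorname{wt}(e)\ge Y_e^2-2Y_e\sqrt{2\mu}$, and this is trivially true if $Y_e\le\sqrt{2\mu}$. By the definition of $Y_e$, it follows that
$$\operatorname{wt}(e)\ge(g-1)^2\rho_e-2(g-1)\sqrt{\rho_e}\,\bigl(\sqrt\delta+\sqrt{2\mu}\bigr).$$
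Sum over $e$, using $\sum\rho_e=b$ and $\sum\sqrt{\rho_e}\le\sqrt{\delta b}$. The result follows from
$$2\sqrt\delta\,\bigl(\sqrt\delta+\sqrt{2\mu}\bigr)\le(6+\sqrt{105})(g-1)<17(g-1).\qquad\square$$

## 5. Cases

**Case 14.** (Curves with one or two components) For a loop, Theorem 10 gives the weight $g(g-1)$, which Diaz [8] found for irreducible curves with one node.

Now let $X$ have two smooth components, of genera $g_1$ and $g_2$, meeting at $\delta\ge2$ points. Let all lengths be $1$. With the root at one vertex, an optimal flow spreads the genus of the other as evenly as possible over the edges. So, for a general such curve and a general regular smoothing, every node has weight
$$g\bigl(g-1-\lceil g_1/\delta\rceil-\lceil g_2/\delta\rceil\bigr).$$
This is the situation studied in [12]. For a plane cubic and a line the weight is $3$, in agreement with [11, Case 11].

**Case 15.** (A special curve of genus five) In Case 14 take $g_1=g_2=\delta=2$. On a general such curve each node has weight $10$. Suppose instead that on each component the two branches are exchanged by the hyperelliptic involution. We claim that every regular smoothing then gives both nodes weight $0$.

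Consider a non-zero term of (6.1), with monomial $t_f^\alpha z^\beta w^{\beta'}$, where $f$ is the other node. The component on the side of $z$ has two independent regular differentials, so it carries at least two rows $a_{h,n}$ with $n\ge1$. Hence $\alpha+\beta\ge2$. If equality holds, these rows are the $a_{h,1}$ at its two branches. Then $D(J,S)$ vanishes at $s=0$, because a regular differential vanishes at both branches.

The same holds on the side of $w$. So, along a regular smoothing, every term has order at least $3$ at both ends of $e$, and $\varphi\ge3$.

The terms contributing to the coefficient of $\tau^3z^0$ have $\beta=\beta'$ and $\alpha+\beta\le3$. Since $j+j'\ge4$, the only one has monomial $z^3w^3$, and comes from the flow with $j=j'=2$. Its determinant is non-zero at $s=0$, because the branches are not Weierstrass points of the components. So $\varphi$ is constant, and the claim follows.

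Thus the generality of $X$ cannot be dropped from Theorem 10. On the other hand, by Theorem 12 this curve has a smoothing, of equal thickness at its two nodes, whose limit Weierstrass divisor contains a node.

## References

1. O. Amini, *Equidistribution of Weierstrass points on curves over non-Archimedean fields*, arXiv:1412.0926.
2. O. Amini, E. Esteves and E. Garcez, *Limit canonical series*, preprint, 2025.
3. O. Amini, L. Gierczak and H. Richman, *Tropical Weierstrass points and Weierstrass weights*, arXiv:2303.07729.
4. Y. An, M. Baker, G. Kuperberg and F. Shokrieh, *Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem*, Forum Math. Sigma **2** (2014), e24.
5. E. Arbarello, M. Cornalba and P. Griffiths, *Geometry of algebraic curves*, vol. II, Springer, 2011.
6. M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. Möller, *Compactification of strata of Abelian differentials*, Duke Math. J. **167** (2018), 2347–2416.
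7. M. Coppens and L. Gatto, *Limit Weierstrass schemes on stable curves with 2 irreducible components*, Rend. Mat. Acc. Lincei (9) **12** (2001), 205–228.
8. S. Diaz, *Exceptional Weierstrass points and the divisor on moduli space that they define*, Mem. Amer. Math. Soc. **56** (1985).
9. J. Edmonds and R. Giles, *A min-max relation for submodular functions on graphs*, Ann. Discrete Math. **1** (1977), 185–204.
10. D. Eisenbud and J. Harris, *Existence, decomposition, and limits of certain Weierstrass points*, Invent. Math. **87** (1987), 495–515.
11. E. Esteves, *Linear systems and ramification points on reducible nodal curves*, arXiv:math/9808069.
12. E. Esteves and N. Medeiros, *Limit canonical systems on curves with two components*, Invent. Math. **149** (2002), 267–338.
13. E. Esteves and P. Salehyan, *Limit Weierstrass points on nodal reducible curves*, Trans. Amer. Math. Soc. **359** (2007), 5035–5056.
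14. Q. Gendron, *Sur les nœuds de Weierstraß*, Ann. H. Lebesgue **4** (2021).
15. X. Hu and C. Norton, *General variational formula for Abelian differentials*, Int. Math. Res. Not. (2020).
16. R. Rado, *A theorem on independence relations*, Quart. J. Math. **13** (1942), 83–89.
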